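\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{On Absolute Continuity of the Law of\\
Exponential Integrals of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bivariate L\'evy process $(\xi,\eta)$, a convergent integral
$I=\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$ is known to be either constant or
free of atoms. We prove that it is either constant or absolutely continuous,
provided that the potential measure of $\xi$ is not carried by a set of
Hausdorff dimension zero and the large positive jumps of $\xi$ have a finite
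$\log\log$ moment. Nothing is assumed about $\eta$ or its dependence on
$\xi$. The corresponding result holds for perpetuities. We then show that
neither hypothesis can be omitted. In particular, $I$ can be continuous
singular although $\xi$ and $\eta$ are independent, both have bounded jumps,
and $\xi$ is of unbounded variation.
\end{abstract}

\section{Introduction}\label{s1}

This paper concerns the existence of densities for stationary distributions
of generalised Ornstein--Uhlenbeck processes. By Lindner and
Maller~\cite{lm}, such distributions arise as the laws of almost surely
convergent integrals
\[
I:=\int_0^\infty e^{-\xi_{t-}}\,d\eta_t ,
\]
where $(\xi,\eta)$ is a bivariate L\'evy process. Their counterparts in
discrete time are the perpetuities $\sum_{n\ge1}M_1\cdots M_{n-1}Q_n$, built
from i.i.d.\ pairs $(M_n,Q_n)$.

Bertoin, Lindner and Maller \cite[Theorem~2.2]{blm} proved that $I$ has an
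atom only if it is constant, and they identified the processes for which
this happens. They also obtained a density in some special cases, for
instance when $I$ is not constant and $\xi$ has no positive jumps. A
perpetuity with $M_1\ne0$ a.s., and hence also $I$, is of {\it pure type}:
it is constant, absolutely continuous or continuous singular, see Alsmeyer
et al.~\cite{air}. Lindner and Sato~\cite{ls} showed that the last case
occurs, with $\xi$ a multiple of a Poisson process. For {\it independent}
$\xi$ and $\eta$, not both deterministic, Behme et al.~\cite{blrr} gave a
number of criteria for absolute continuity. In particular, it suffices that
$\xi$ has a Gaussian part, or has bounded variation and non-zero drift, or
has a L\'evy measure with an absolutely continuous component.

In Section~\ref{s2} we strengthen the alternative ``constant or without
atoms'' of \cite{blm} to ``constant or absolutely continuous'', for
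arbitrary $\eta$ and arbitrary dependence (Theorem~\ref{main}). Besides a
$\log\log$ moment for the positive jumps of $\xi$, we only require that the
potential measure of $\xi$ is not carried by a set of Hausdorff dimension
zero. This requirement is met in the three cases just listed. It is also met
by many processes outside these cases, such as a compound Poisson process
with Cantor distributed jumps, or the driftless subordinator with L\'evy
measure $\sum_{k\ge1}\delta_{2^{-k}}$.

Related questions have been studied in fractal geometry.
Hochman~\cite{hochman} showed that the attractor of a compact family of
contracting similarities of $\R$ is a point or has dimension one, if the
family has positive dimension. He also asked whether attractors of
uncountable compact families have positive Lebesgue measure or interior
points. Corollary~\ref{cor} gives interior points for increasing maps whose
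contraction ratios form a set of positive dimension. Cheong et
al.~\cite{cps} obtained smooth stationary densities when the random
similarity satisfies a Frostman condition with a sufficiently large
exponent, whereas any positive exponent for the ratio will do for absolute
continuity here. For finitely many maps, Kittle and Kogler~\cite{kk} gave
criteria in terms of entropy and separation.

Our main tool is Bourgain's theorem~\cite{bourgain} on the Fourier decay of
multiplicative convolutions. Three further devices have precedents. Maps are
permuted without changing the total contraction in Saglietti et
al.~\cite{sss}. The Cauchy--Schwarz inequality is used to exploit a random
dilation in Li and Sahlsten~\cite{lisa} and Br\'emont~\cite{bremont}.
Absolute continuity is derived from estimates which are summable over the
scales in Varj\'u~\cite{varju}, in \cite{kk}, and in Jin and
Sahlsten~\cite{js}. The step which lets us combine these under arbitrary
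dependence is Lemma~\ref{lem-fibre}.

Section~\ref{s3} examines the hypotheses. The examples of Section~\ref{s3-1}
show that the dimension condition cannot be weakened much and that the
moment condition cannot be dropped. In Section~\ref{s3-2} we show that
unbounded variation of $\xi$ is no substitute for the dimension condition,
even for independent processes with bounded jumps. We do not classify all
pairs $(\xi,\eta)$ for which $I$ has a density. That problem contains the
corresponding one for Bernoulli convolutions.

The following notation is used throughout. The L\'evy measure and Gaussian
variance of $\xi$ are $\Pi_\xi$ and $\sigma_\xi^2$, and
\[
U_\xi(dx):=\int_0^\infty e^{-t}P(\xi_t\in dx)\,dt
\]
is its potential measure. As in \cite{blm}, neither $\xi$ nor $\eta$ is the
zero process. We write $\mathcal E$ for the stochastic exponential,
$\lambda$ for Lebesgue measure, $\widehat\rho(\theta)=\int e^{i\theta
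x}\rho(dx)$ for the Fourier transform, and $\varphi_X$ for the
characteristic function of $X$. A measure on $\R$ is {\it zero-dimensional}
if it is carried by a Borel set of Hausdorff dimension zero. It is {\it
singular} if it is carried by a $\lambda$-null set, atoms being allowed. A
finite measure $\rho\neq0$ is {\it Frostman} if there are $C,s>0$ with
$\rho(J)\le C\lambda(J)^s$ for all intervals $J$. The letters $c$ and $C$
denote positive constants which may change from line to line, but never
depend on the scale parameters $r$, $j$, $n$, $L$.

\section{Densities of exponential L\'evy integrals}\label{s2}

Put $I_t:=\int_0^te^{-\xi_{s-}}\,d\eta_s$. Erickson and Maller~\cite{em}
determined when $I_t$ converges a.s.\ to a finite limit $I$. We only need
the fact that this forces $\xi_t\to\infty$ a.s. Our two hypotheses are
\begin{equation}\label{A}
U_\xi\ \text{is not zero-dimensional}
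\end{equation}
and
\begin{equation}\label{B}
\int_{(e,\infty)}\log\log x\;\Pi_\xi(dx)<\infty .
\end{equation}

A $\sigma$-finite measure $\rho$ which is not zero-dimensional has a
Frostman restriction to some compact set. Indeed, we may suppose $\rho$
finite. By the Vitali covering lemma, the points $x$ with
$\liminf_{r\downarrow0}\log\rho([x-r,x+r])/\log r=0$ form a set of dimension
zero. So for some $C,s>0$ the set $\{x:\rho([x-r,x+r])\le Cr^s\text{ for all
}r>0\}$ has positive mass, and any compact subset of positive mass will do.
Conversely, Frostman measures vanish on sets of dimension zero.

We shall use the following theorem of Bourgain~\cite{bourgain}. In this form
it is contained in the first corollary of Orponen et al.~\cite{oss}.

\begin{lemma}\label{lem-b}
Let $A_1,A_2,\dots$ be i.i.d.\ with a compactly supported Frostman law. Then
there are $k\in\N$ and $C,\tau>0$ such that $|\varphi_{A_1\cdots
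A_k}(\theta)|\le C|\theta|^{-\tau}$ for all $\theta\ne0$.
\end{lemma}

The main theorem will be deduced from a result on random affine maps. Let
$G$ be the group, under composition, of the maps $g(x)=a(g)x+b(g)$ with
$a(g)>0$, and put
\[
\|g\|:=\max\{a(g),1/a(g)\}+|b(g)| .
\]
Then $1\le\|gh\|\le\|g\|\,\|h\|$ and $|g(x)|\le\|g\|\max\{1,|x|\}$. In the
next two lemmas, $m$ is a probability measure on $G$, with convolution
powers $m^{*n}$, such that
\begin{itemize}
\item[(M1)] the image of $m$ under $g\mapsto a(g)$ is not zero-dimensional;
\item[(M2)] no $x\in\R$ is fixed by $m$-almost every $g$.
\end{itemize}
By (M1) there are $s>0$ and a compact $K_0\subset G$ with $m(K_0)>0$ such
that $m_0:=m(\,\cdot\,|K_0)$ satisfies
\begin{equation}\label{frost}
m_0(a\in J)\le C\lambda(J)^s\quad\text{for all intervals }J .
\end{equation}
Let $D(g,h):=b(gh)-b(hg)$, which vanishes exactly when $g$ and $h$ commute.
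If $D=0$ held $m\otimes m$-a.e., then $m$-almost every $g$ would commute
with one particular $h$ with $a(h)\neq1$. It would then fix the unique fixed
point of $h$, contrary to (M2). Hence there is a compact $K_1\subset G^2$ of
positive measure, invariant under exchange of the coordinates, on which
$|D|$ is bounded away from zero. Put $m_1:=(m\otimes m)(\,\cdot\,|K_1)$.

The first lemma says that, with probability bounded below, the slope of a
long product to precision $r^{20}$ is far from determining its translation
part to precision $r$. Let $\mathcal J_r$ be the partition of $\R$ into the
intervals $[nr^{20},(n+1)r^{20})$, $n\in\Z$.

\begin{lemma}\label{lem-fibre}
There are $\ell\in\N$, $c_1\in(0,1)$, $C>0$ and a compact $K\subset G$ with
the following property. For every sufficiently small $r>0$ there are a
probability measure $\nu_r$ on $K$ with $c_1\nu_r\le m^{*3\ell}$, and a
probability vector $(p_J)_{J\in\mathcal J_r}$, such that for all
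$J\in\mathcal J_r$ and $y\in\R$,
\begin{equation}\label{fibre}
\nu_r(a\in J)\le Cp_J,\qquad \nu_r(a\in J,\ |b-y|\le r)\le Cr^{s/4}p_J .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell>40/s$. For $1\le i\le\ell$ take $u_i$ with law $m_0$ and pairs
$(v_i,v_i')$ with law $m_1$, all independent, and set
\[
w:=u_1v_1v_1'\,u_2v_2v_2'\cdots u_\ell v_\ell v_\ell' .
\]
This takes values in a compact set $K$. Let $w_i$ be the same product with
$v_i$ and $v_i'$ interchanged. Then $w_i$ has the law of $w$, we have
$a(w_i)=a(w)$, and
\[
\Delta_i:=b(w)-b(w_i)
=a(u_1v_1v_1'\cdots u_{i-1}v_{i-1}v_{i-1}')\,a(u_i)\,D(v_i,v_i').
\]
Given all the pairs and $u_1,\dots,u_{i-1}$, the variables
$\Delta_1,\dots,\Delta_{i-1}$ are constant, while $\Delta_i$ is $a(u_i)$
times a constant bounded away from zero. So if a deterministic set $S$ is
covered by at most $r^{-s/2}$ intervals of length $2r$, then \eqref{frost}
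gives
\begin{equation}\label{all}
P(\Delta_1\in S,\dots,\Delta_\ell\in S)\le(Cr^{s/2})^\ell .
\end{equation}

Put $p_J:=P(a(w)\in J)$. Let $B_J$ be the union of those intervals
$J'=[nr,(n+1)r)$, $n\in\Z$, for which
\[
P(a(w)\in J,\ b(w)\in J')>r^{s/4}p_J .
\]
There are at most $r^{-s/4}$ of them, so \eqref{all} applies to the
difference set $S=B_J-B_J$. Let
$B:=\bigcup_J\{g: a(g)\in J,\ b(g)\in B_J\}$. If $w,w_1,\dots,w_\ell$ all
lie in $B$ and $a(w)\in J$, then every $\Delta_i$ lies in $B_J-B_J$. At most
$Cr^{-20}$ of the $p_J$ are non-zero, so for small $r$,
\[
P(w,w_1,\dots,w_\ell\in B)\le Cr^{-20}(Cr^{s/2})^\ell\le 1/2 .
\]
These $\ell+1$ variables have the same law, and therefore $P(w\notin
B)\ge1/(2\ell+2)$. Let $\nu_r$ be the law of $w$ given $w\notin B$. Then
\eqref{fibre} follows from the definition of $B$, and we may take
$c_1=\big(m(K_0)\,(m\otimes m)(K_1)\big)^\ell/(2\ell+2)$.
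\end{proof}

Next we turn this into Fourier decay on a band of frequencies.

\begin{lemma}\label{lem-band}
There are $N,q\in\N$, $c_2\in(0,1)$ and $\Lambda\ge1$ such that, for every
sufficiently small $r>0$, there is a probability measure $\kappa_r$ on
$\{\|g\|\le\Lambda\}$ with $c_2\kappa_r\le m^{*N}$ and the following
property. Let $\gamma_1,\dots,\gamma_q$ be independent with law $\kappa_r$,
and let $f_0,\dots,f_q\in G$ and $z\in\R$ satisfy
$\Lambda^q\|f_0\|\cdots\|f_q\|\le r^{-1}$ and $|z|\le r^{-3}$. Then
\begin{equation}\label{band}
\big|\varphi_{f_0\gamma_1f_1\cdots\gamma_qf_q(z)}(\theta)\big|\le2r^8
\quad\text{for }r^{-3}\le|\theta|\le2r^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ and $\tau$ be given by Lemma~\ref{lem-b} for the law of $a$ under
$m_0$. Take independent $u$ and $w$ with laws $m_0^{*k}$ and $\nu_r$, and
let $\kappa_r$ be the law of $\gamma:=uw$. Put $N:=k+3\ell$ and
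$c_2:=c_1m(K_0)^k$, and choose $\Lambda$ with $\|g\|\,\|h\|\le\Lambda$
whenever $g$ is a product of $k$ elements of $K_0$ and $h\in K$.

Fix $0<\delta<\min\{s/8,\tau/2\}$. We claim that, for small $r$, every
bounded $X$ independent of $(u,w)$, and $|\theta|\ge r^{-2}$,
\begin{equation}\label{step}
|\varphi_{\gamma(X)}(\theta)|\le
r^\delta\sup_{1/\Lambda\le t\le\Lambda}|\varphi_X(t\theta)|
+\Lambda|\theta|r^{20}\|X\|_\infty .
\end{equation}
For each $J\in\mathcal J_r$ meeting $a(K)$, pick $a_J\in J\cap a(K)$ and let
$\rho_J:=\nu_r(a\in J,\ b\in\cdot\,)$. In
\[
\gamma(X)=b(u)+a(u)b(w)+a(u)a(w)X
\]
replace $a(w)$ by $a_J$ on the event $\{a(w)\in J\}$. This changes the
characteristic function by at most the last term of \eqref{step}, and turns
it into
\[
E\Big(e^{i\theta b(u)}\sum_J\widehat\rho_J(\theta a(u))\,
\varphi_X(\theta a(u)a_J)\Big).
\]
Now
\[
E|\widehat\rho_J(\theta a(u))|^2
=\iint\varphi_{a(u)}(\theta(y-y'))\,\rho_J(dy)\,\rho_J(dy')
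\le Cp_J^2\,(r^{s/4}+r^\tau).
\]
Here we used \eqref{fibre} where $|y-y'|\le r$, and Lemma~\ref{lem-b} on the
complement, where $|\theta(y-y')|\ge1/r$. By the Cauchy--Schwarz inequality,
$\sum_JE|\widehat\rho_J(\theta a(u))|\le r^\delta$ for small $r$, which
proves \eqref{step}.

Let $q:=\lceil8/\delta\rceil$, $X_q:=f_q(z)$ and
$X_{i-1}:=f_{i-1}\gamma_i(X_i)$. Then $|X_i|\le r^{-4}$ and
$|\varphi_{X_{i-1}}(\theta)|=|\varphi_{\gamma_i(X_i)}(a(f_{i-1})\theta)|$.
Starting from $\theta$ as in \eqref{band}, apply \eqref{step} $q$ times. All
frequencies which occur have modulus between $r^{-2}$ and $2r^{-7}$. Hence
$|\varphi_{X_0}(\theta)|\le r^{q\delta}+2q\Lambda r^{9}\le2r^8$ for small
$r$.
\end{proof}

The measure $\kappa_r$ changes with $r$, so no fixed number of steps need
serve all scales. This is where a moment condition enters.

\begin{proposition}\label{prop-perp}
Let $(M_n,Q_n)_{n\ge1}$ be i.i.d.\ with $M_1>0$. Suppose that $M_1\cdots
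M_n\to0$ a.s.\ and that $Z:=\sum_{n\ge1}M_1\cdots M_{n-1}Q_n$ converges a.s.
If the law of $M_1$ is not zero-dimensional and
\begin{equation}\label{mom}
E\log\log\big(e+\log^+(1/M_1)\big)<\infty,
\end{equation}
then $Z$ is either constant or absolutely continuous.
\end{proposition}

\begin{proof}
Let $m$ be the law of $g_n(x):=M_nx+Q_n$, so that $Z=\lim g_1\cdots g_n(0)$.
If some $x$ is a.s.\ fixed by $g_1$, then $g_1\cdots g_n(0)=x-M_1\cdots
M_nx$, and $Z=x$. So we may assume (M1) and (M2). We use the notation of
Lemma~\ref{lem-band}, and put $h_n:=g_{(n-1)N+1}\cdots g_{nN}$.

We begin with a truncation. Write $P_n:=M_1\cdots M_n$. By \eqref{mom} and
the Borel--Cantelli lemma, for each $\varepsilon>0$ we have a.s.\
$\log(1/M_n)\le\exp(e^{\varepsilon n})$ for all large $n$. As $\varepsilon$
is arbitrary, the same statement holds for $\log(1/P_n)$. Eventually
$P_n\le1$ and $P_{n-1}|Q_n|\le1$, and so $\|g_n\|\le1/P_n+2/P_{n-1}$. Hence
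the statement also holds for $\log\|g_n\|$ and for $\log\|h_n\|$. Taking
$\varepsilon:=c_2/6$, we see that the probability of
\[
\Omega_\Gamma:=\{\log\|h_n\|\le\Gamma\exp(e^{\varepsilon n})
\text{ for all }n\ge1\}
\]
tends to $1$ as $\Gamma\to\infty$. It is therefore enough to fix a large
$\Gamma\ge\log\Lambda$ and to prove that the law $\mu$ of $Z$ given
$\Omega_\Gamma$ is absolutely continuous. We work under this conditioning
from now on. The $h_n$ remain independent, and the law of each dominates
$c_2\kappa_r$ for all small $r$.

Let $\chi$ be a Schwartz function with
$\mathbf 1_{[-1,1]}\le\widehat\chi\le\mathbf 1_{[-2,2]}$, and set
\[
r_j:=2^{-2^j},\qquad\chi_j(x):=r_j^{-3}\chi(r_j^{-3}x),\qquad
\psi_j:=\chi_{j+1}-\chi_j .
\]
Then $\|\psi_j\|_1\le2\|\chi\|_1$ and $|\widehat\psi_j|\le1$, and
$\widehat\psi_j(\theta)=0$ unless $r_j^{-3}\le|\theta|\le2r_j^{-6}$. We
shall show that for each fixed $R>0$ and all large $j$,
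\begin{equation}\label{LP}
\int_{-R}^R|\psi_j*\mu|\,d\lambda\le Cj^{-2}.
\end{equation}
It follows that $\chi_j*\mu$ converges in $L^1_{\rm loc}$. It also converges
to $\mu$ in the sense of distributions, so $\mu$ has a density.

To prove \eqref{LP}, write $r=r_j$ and $n=\lceil3c_2^{-1}\log j\rceil$. Then
$e^{\varepsilon n}\le2\sqrt j$, so for large $j$,
\begin{equation}\label{size}
\Lambda^q\|h_1\|\cdots\|h_n\|\le\Lambda^q\exp\big(n\Gamma e^{2\sqrt j}\big)
\le r^{-1}.
\end{equation}
We have $Z=h_1\cdots h_n(Z')$, with $Z'$ independent of $h_1,\dots,h_n$.
Generate $h_1,\dots,h_n$ by means of independent coins with success
probability $c_2$, drawing $h_i$ from $\kappa_r$ on success and from the
normalised remainder of its law on failure. The probability of fewer than
$q$ successes is at most $Cn^q(1-c_2)^n\le Cj^{-2}$. So this event
contributes at most $Cj^{-2}$ to \eqref{LP}.

On its complement, condition on the coins, on $Z'=z$, and on all $h_i$,
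$i\le n$, except those at the first $q$ successes. The conditional law $\nu$
of $Z$ is that of $f_0\gamma_1f_1\cdots\gamma_qf_q(z)$, where by
\eqref{size} the $f_i$ satisfy the hypothesis of Lemma~\ref{lem-band}. If
$|z|\le r^{-3}$, then \eqref{band} and Fourier inversion give
$\|\psi_j*\nu\|_\infty\le Cr^2$. If $|z|>r^{-3}$, then \eqref{size} gives
$|Z|\ge r^{-2}-r^{-1}\ge R+1$, and so
\[
\int_{-R}^R|\psi_j*\nu|\,d\lambda\le\int_{|x|\ge1}|\psi_j(x)|\,dx\le Cr^2 .
\]
Averaging over the conditioning yields \eqref{LP}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(\xi,\eta)$ be a bivariate L\'evy process for which $I_t$ converges
a.s.\ to a finite random variable $I$. Suppose that $\xi$ satisfies
\eqref{A} and \eqref{B}. Then the following are equivalent:
\begin{itemize}
\item[(i)] $I$ does not have a Lebesgue density.
\item[(ii)] $I$ has an atom.
\item[(iii)] $I$ is a.s.\ constant.
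\item[(iv)] $e^{-\xi}=\mathcal E(-\eta/k)$ for some $k\in\R\setminus\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (ii), (iii) and (iv), which needs neither \eqref{A} nor
\eqref{B}, is part of \cite[Theorem~2.2]{blm}. Clearly (iii) implies (i), so
it remains to prove the converse.

Let $T_0:=0$, and let $T_1<T_2<\cdots$ be the points of a Poisson process of
rate one, independent of $(\xi,\eta)$. The pairs
\[
M_n:=e^{-(\xi_{T_n}-\xi_{T_{n-1}})},\qquad
Q_n:=\int_{(T_{n-1},T_n]}e^{-(\xi_{t-}-\xi_{T_{n-1}})}\,d\eta_t
\]
are i.i.d., $M_1\cdots M_n=e^{-\xi_{T_n}}\to0$, and the associated
perpetuity is $I$. The law of $-\log M_1$ is $U_\xi$, so the law of $M_1$ is
not zero-dimensional.

The function $f(x)=\log\log(e+x)$ is increasing and subadditive on
$[0,\infty)$, and $f(x)\le x$. If $\xi'$ is $\xi$ with its jumps of modulus
greater than $1$ removed, then by \eqref{B},
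\[
Ef(\xi_{T_1}^+)\le E|\xi'_{T_1}|+\int_{(1,\infty)}f\,d\Pi_\xi<\infty .
\]
This is \eqref{mom}, and Proposition~\ref{prop-perp} shows that (i) implies
(iii).
\end{proof}

Condition (iv) is expressed in terms of the characteristic triplet in
\cite[Theorem~2.2~(v)]{blm}. Condition \eqref{A} can often be read off from
the triplet as well. The next proposition is proved in the appendix.

\begin{proposition}\label{prop-suff}
Each of the following implies \eqref{A}:
\begin{itemize}
\item[(a)] $\sigma_\xi^2>0$;
\item[(b)] $\xi$ has bounded variation and non-zero drift;
\item[(c)] $\Pi_\xi$ is not zero-dimensional;
\item[(d)] $\displaystyle\liminf_{n\to\infty}\frac1n\sum_{k=1}^n
\min\big\{1,\Pi_\xi(\{2^{-k}<|x|\le2^{1-k}\})\big\}>0$.
\end{itemize}
\end{proposition}

Lemma~\ref{lem-band} also applies to Hochman's question. The attractor of a
compact family $\Phi$ of contractions is the non-empty compact set $F$ with
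$F=\bigcup_{g\in\Phi}g(F)$.

\begin{corollary}\label{cor}
Let $\Phi\subset G$ be a compact family of contractions such that $a(\Phi)$
has positive Hausdorff dimension. Then its attractor is a single point or
has non-empty interior.
\end{corollary}

\begin{proof}
By Frostman's lemma, $a(\Phi)$ carries a Frostman measure, which we lift to
$\Phi$. If $F$ is not a point, then $\Phi$ contains two maps with different
fixed points. Adding point masses at these and normalising gives a measure
$m$ on $\Phi$ satisfying (M1) and (M2).

Take independent maps $h_1,h_2,\dots$ in consecutive groups of $q$, indexed
by $j\ge j_0$ with $j_0$ large, those in group $j$ having law
$\kappa_{r_j}$. Then $Z:=\lim h_1\cdots h_n(0)$ lies in $F$. Condition on
all groups except group $j$. For large $j$ we have $\Lambda^{q(j+1)}\le
r_j^{-1}$ and $F\subset[-r_j^{-3},r_j^{-3}]$. So \eqref{band} gives
$|\varphi_Z(\theta)|\le2|\theta|^{-4/3}$ for $r_j^{-3}\le|\theta|\le
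r_{j+1}^{-3}$. Thus $Z$ has a continuous density, and $F$ contains an
interval.
\end{proof}

\noindent{\bf Remarks.}\ (i)\ Condition \eqref{B} holds whenever
$E\xi_1^+<\infty$. In that case, each of (a)--(d) implies that {\it every}
convergent, non-constant integral $\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$ has
a density.

(ii)\ Our hypotheses are not necessary for a given pair $(\xi,\eta)$, since
a density can also be produced by $\eta$, for instance by an independent
Brownian motion. The criteria of \cite{blrr} include conditions of this
kind. They require independence, but no analogue of \eqref{B}.

\section{Integrals with singular laws}\label{s3}

We now show that \eqref{A} and \eqref{B} cannot be omitted from
Theorem~\ref{main}. A probability measure is singular if and only if, for
every $\varepsilon>0$, it gives mass greater than $1-\varepsilon$ to an open
set of Lebesgue measure less than $\varepsilon$. In particular, the singular
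laws form a $G_\delta$ set in the weak topology. We also note that for a
compound Poisson process $(\xi,\eta)$ we have $I=\lim g_1\cdots g_n(0)$,
where $g_n(x)=e^{-\Delta\xi}x+\Delta\eta$ is formed from the $n$th jump. By
\cite[Theorem~2.2]{blm}, a singular $I$ which is not constant is continuous
singular.

\subsection{Two examples}\label{s3-1}

Condition \eqref{A} says that $U_\xi$ dominates a non-zero measure giving
mass at most $Ce^{-sL}$ to intervals of length $e^{-L}$. The first example
shows that $L$ cannot be replaced in this bound by any smaller power of $L$.

\begin{example}
For every $\beta\in(0,1)$ there is a compound Poisson process $(\xi,\eta)$
satisfying \eqref{B} for which $I$ is continuous singular, although $U_\xi$
dominates a non-zero measure giving mass at most $C\exp(-cL^\beta)$ to every
interval of length $e^{-L}$, $L\ge1$.
\end{example}

\begin{proof}
Let $\rho$ be the law of $1+\sum_{k\ge1}\varepsilon_k2^{-\lceil
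k^{1/\beta}\rceil}$, where the $\varepsilon_k$ are independent and uniform
on $\{0,1\}$. It satisfies the stated bound, and its support is covered by
$\exp(CL^\beta)$ intervals of length $e^{-L}$. Fix $0<\alpha<1-\beta$, let
$\Pi_\xi:=\rho+\sum_{n\ge1}n^{-1-\alpha}\delta_n$, and let $\eta$ count the
jumps of $\xi$. Then \eqref{B} holds, $U_\xi$ dominates a multiple of
$\rho$, and $I$ is bounded and not constant.

With probability tending to one as $L\to\infty$, one of the first
$L^\alpha\log L$ jumps of $\xi$ exceeds $L$. All jumps are at least $1$, so
$I$ is determined to within $Ce^{-L}$ once the jumps preceding the first
such jump are known to within $e^{-L}$. On this event, $I$ therefore lies in
a deterministic set of Lebesgue measure at most $\exp(CL^{\alpha+\beta}\log
L-L)$, which tends to zero.
\end{proof}

The second example shows that some moment condition is needed even if
$\Pi_\xi$ has an absolutely continuous component. By \cite{blrr}, this
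cannot happen for independent processes. The category argument is in the
spirit of K\"orner's construction of Besicovitch sets~\cite{korner}.

\begin{example}
There is a compound Poisson process $(\xi,\eta)$ such that $\Pi_\xi$ has a
non-zero absolutely continuous component, and $I$ is bounded and continuous
singular.
\end{example}

\begin{proof}
Let $J_0:=[1/4,1/2]$ and $h\in L^\infty(J_0)$. By a {\it word} we mean a
finite composition of factors of two kinds: dilations $x\mapsto e^{-n}x$
with $n\in\N$, and random maps $x\mapsto Ax+h(A)$, with $A$ uniform on a
subinterval of $J_0$ with rational endpoints. The variables $A$ of different
factors are independent. Call a word {\it separated} if its intervals are
pairwise disjoint. Regarding $h$ as a parameter, there are countably many
words.

For a separated word $w$ and $x\in\R$, let $\mathcal G(w,x)$ be the set of
$h\in L^\infty(J_0)$ for which $w(x)$ has a singular law. This is a
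$G_\delta$ set, since the law depends continuously on $h$. We show by
induction on the length of $w$ that it is dense for every $x$. This is clear
for the empty word, and the inductive step is immediate if the innermost
factor is a dilation. Otherwise $w(x)=w'(Ax+h(A))$, with $A$ uniform on some
interval $J$. By an arbitrarily small change of $h$ on $J$, we can arrange
that $t\mapsto tx+h(t)$ takes only finitely many values $y_1,\dots,y_p$ on
$J$. The set $\bigcap_i\mathcal G(w',y_i)$ is dense by Baire's theorem, and
membership in it does not depend on the values of $h$ on $J$. So a further
small change, made outside $J$, puts $h$ in this set and hence in $\mathcal
G(w,x)$.

By Baire's theorem we can now fix $h\neq0$ such that $w(0)$ is singular for
every separated word $w$. The same then holds for all words, because the
tuples with distinct coordinates are covered by countably many products of
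disjoint rational intervals.

Let the L\'evy measure of $(\xi,\eta)$ be the law of $(-\log A,h(A))$, with
$A$ uniform on $J_0$, plus $\sum_{n\ge1}2^{-n}\delta_{(x_n,0)}$. The
positive integers $x_1<x_2<\cdots$ are chosen as follows. Let $T_n$ be the
time of the first jump $(x_k,0)$ with $k\ge n$. The law of $I_{T_n}$ depends
only on $x_1,\dots,x_{n-1}$. It is a countable mixture of laws of variables
$w(0)$, so there is a compact null set $F_n$ with $P(I_{T_n}\in
F_n)>1-2^{-n}$. All slopes are at most $1/2$, whence $|I|\le2\|h\|_\infty$
and $|I-I_{T_n}|\le2\|h\|_\infty e^{-x_n}$. Choose $x_n$ so large that the
$3\|h\|_\infty e^{-x_n}$-neighbourhood of $F_n$ has Lebesgue measure less
than $2^{-n}$. Then $I$ is singular. A constant value of $I$ would be fixed
by the dilations and hence be $0$, which would force $h=0$.
\end{proof}

\subsection{Singularity with bounded jumps}\label{s3-2}

Both examples use large jumps. In this subsection all jumps are bounded, and
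$\eta$ is the compound Poisson process with L\'evy measure
$\frac\alpha2(\delta_1+\delta_{-1})$, where $\alpha>0$ is arbitrary. It is
independent of all other processes considered.

The next lemma combines the Fourier argument of Erd\H os~\cite{erdos} with
the entropy argument of Garsia~\cite{garsia}. In place of Fourier
coefficients bounded away from zero, it uses a large number of small ones.
Many small coefficients are also used, for Bernoulli convolutions, in
\cite{openai}.

\begin{lemma}\label{lem-23}
Let $(X,Y)$ be the sum of $(N,N)$, where $N$ is a Poisson process of rate
one, and an independent symmetric compound Poisson process on $\Z^2$ with
finitely supported (possibly zero) L\'evy measure. Let
$\xi:=X\log2+Y\log3$, and suppose that $Ee^{-2\xi_1}<1$. Then $I$ is
singular.
\end{lemma}

\begin{proof}
We have $EI^2=\alpha\int_0^\infty Ee^{-2\xi_t}\,dt<\infty$. Write $H$ for
Shannon entropy, and let $H_L:=H(\lfloor e^LI\rfloor)<\infty$ for $L\ge0$.
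We shall prove that
\begin{align}
H_{10n}&\le10n-cn^{1/4}&&\text{for all large }n\in\N,\label{deficit}\\
H_{L+L'}&\le H_L+H_{L'}+C\log L&&\text{for }L\ge2,\ L'\ge0.\label{subadd}
\end{align}
These give an $L$ with $H_{L+L'}\le H_{L'}+L-1$ for all $L'$, and therefore
$\liminf_{L\to\infty}H_L/L<1$. If $I$ had a density, then Lebesgue's
differentiation theorem and Fatou's lemma would give $\liminf H_L/L\ge1$.
Since $I$ is of pure type, the lemma follows.

{\it Fourier coefficients.} Conditioning on $\xi$, we get
\[
\phi(\theta):=E\cos(2\pi\theta I)
=E\exp\Big(-\alpha\int_0^\infty\big(1-\cos(2\pi\theta e^{-\xi_t})\big)\,dt
\Big)>0 .
\]
For integers $k,l\ge0$, let $p(k,l)$ be the probability that $(X,Y)$ visits
$(k,l)$ before leaving $(-\infty,k]\times(-\infty,l]$. Up to such a visit,
$2^k3^le^{-\xi_t}$ is an integer. So the strong Markov property gives
$\phi(2^k3^l)\ge\phi(1)p(k,l)$.

Let $\beta$ be the probability that $X$ and $Y$ stay non-negative forever.
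It is positive, since both drift to $+\infty$ and any number of initial
jumps may equal $(1,1)$. By time reversal, the event $\mathcal R_t$ that
$X_u\le X_t$ and $Y_u\le Y_t$ for all $u\le t$ has probability at least
$\beta$. Since $EX_t=EY_t=t$, Chebyshev's inequality gives a constant $C_0$
such that, for large $n$ and $2n\le t\le3n$, the point $(X_t,Y_t)$ lies in
\[
S_n:=\{(k,l)\in\Z^2:\ n\le k\le4n,\ |l-k|\le C_0\sqrt n\}
\]
with probability at least $1-\beta/2$. By transience and the strong Markov
property, $\int_0^\infty P(\mathcal R_t,\,(X_t,Y_t)=(k,l))\,dt\le Cp(k,l)$.
Summing over $S_n$, we obtain
\begin{equation}\label{mean}
\sum_{k=n}^{4n}EF_k(I)\ge cn,\quad\text{where}\quad
F_k(x):=\sum_{|l-k|\le C_0\sqrt n}\cos(2\pi2^k3^lx).
\end{equation}

{\it Proof of \eqref{deficit}.} Let $f$ have period $1$, with
$\int_0^1e^f\,d\lambda\le2$ and $|f'|\le e^L$. Then
\begin{equation}\label{gibbs}
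Ef(I)\le L-H_L+C .
\end{equation}
To see this, let $\widetilde I$ be conditionally uniform on the interval
$e^{-L}[j,j+1)$, $j\in\Z$, which contains $I$. Its density $p$ satisfies
$\int p\log p\,d\lambda=L-H_L$. By Jensen's inequality,
\[
E\big(f(\widetilde I)-|\widetilde I|\big)\le L-H_L
+\log\int_\R e^{f(x)-|x|}\,dx\le L-H_L+C .
\]
As $|f(I)-f(\widetilde I)|\le1$ and $E|\widetilde I|\le E|I|+1$,
\eqref{gibbs} follows.

We apply this to two functions. Let $d\le C\sqrt n$ be the number of terms
in $F_k$. We have $e^{t\cos y}\le\cosh t+\sinh t\cos y$, and no non-empty
signed sum of distinct powers of $3$ vanishes. Hence
$\int_0^1e^{tF_k}\,d\lambda\le(\cosh t)^d\le e^{dt^2/2}$ for all $t\in\R$.
Averaging over a centred normal $t$ of variance $1/(2d)$ gives
\[
\int_0^1\exp\big(F_k^2/(4d)\big)\,d\lambda\le\sqrt2 .
\]
Next, translation by $2^{-k-1}$ changes the sign of $F_k$ and leaves
$F_{k'}$ unchanged for $k'>k$. Using this and $\cosh y\le e^{y^2/2}$
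successively for $k=n,\dots,4n$, we get
\[
\int_0^1\exp\Big(\sum_{k=n}^{4n}\big(tF_k-t^2F_k^2/2\big)\Big)\,d\lambda\le1 .
\]
For large $n$ and $0<t\le1$, both exponents have derivative bounded by
$e^{10n}$, because $2^43^5<e^9$. Let $\Theta$ be the right-hand side of
\eqref{gibbs} for $L=10n$. The first exponent gives $EF_k(I)^2\le4d\Theta$.
The second, together with \eqref{mean}, then gives
$ctn\le(1+Ct^2n^{3/2})\Theta$. Taking $t=n^{-3/4}$ proves \eqref{deficit}.

{\it Proof of \eqref{subadd}.} Let $T:=\inf\{t:\xi_t\ge L\}$. Then
$L\le\xi_T\le L+C$, and $I=I_T+e^{-\xi_T}I'$ with $I'$ distributed as $I$.
Let $X^*$ and $Y^*$ be the maxima of $X$ and $Y$ on $[0,T]$, and put
$W:=(X_T,Y_T,X^*,Y^*)$. By Wald's identity, the number $n_T$ of jumps of
$(X,Y)$ up to time $T$ has mean at most $CL$. Thus $E|W|\le CL$, and so
$H(W)\le C\log L$.

For $i\ge0$, let $D_i$ be the largest amount by which $X$ later falls below
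its value after $i$ jumps. The $D_i$ are identically distributed, and $D_i$
is independent of $\{n_T\ge i\}$. Moreover $Ee^{cD_0}<\infty$ for some
$c>0$, since the steps are bounded and have positive mean. Hence
\[
Ee^{c(X^*-X_T)}\le\sum_{i\ge0}P(n_T\ge i)\,Ee^{cD_0}\le CL .
\]
By Jensen's inequality $E(X^*-X_T)\le C\log L$, and likewise for $Y$.

Now $I_T\in2^{-X^*}3^{-Y^*}\Z$. Given $W$, $\lfloor e^LI\rfloor$ and
$\lfloor I'\rfloor$, the variable $I_T$ is confined to an interval of length
$2e^{-L}$, so it has at most $C2^{X^*-X_T}3^{Y^*-Y_T}$ possible values.
Therefore
\[
H(I_T,W)\le H(W)+H_L+H_0+C\log L\le H_L+C\log L .
\]
Finally, $I_T$, $W$ and $\lfloor e^{L'}I'\rfloor$ confine $I$ to an interval
of length $e^{-L-L'}$. So $H_{L+L'}\le H(I_T,W)+H_{L'}+\log2$, which proves
\eqref{subadd}.
\end{proof}

The group $\Z\log2+\Z\log3$ is dense in $\R$, so the lemma allows
arbitrarily small jumps at arbitrarily high rates. A passage to the limit
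gives the following.

\begin{theorem}\label{thm-sing}
For every $\alpha>0$ there is a L\'evy process $\xi$, independent of $\eta$,
with bounded jumps and positive mean, such that
\[
\int_{[-1,1]}|x|^p\,\Pi_\xi(dx)=\infty\quad\text{for all }p<2,
\]
and $I$ is continuous singular.
\end{theorem}

\begin{proof}
We shall choose $x_k\in(0,1)\cap(\Z\log2+\Z\log3)$, $k\ge1$, inductively.
Let $N$ be a Poisson process of rate one, and let $S^{(k)}$ be a simple
symmetric random walk with jump rate $x_k^{-2+1/k}$, all independent. The
variance of $x_kS^{(k)}_1$ is $v_k:=x_k^{1/k}$, which can be made as small
as we wish. Put $V_k:=\sum_{i>k}v_i$, require $V_0\le1/10$, and let
\[
\xi^{(k)}:=N\log6+\sum_{i\le k}x_iS^{(i)},\qquad
\xi:=\lim_{k\to\infty}\xi^{(k)}\quad\text{in }L^2 .
\]
Then $\xi$ has bounded jumps and mean $\log6$. The integral in the statement
equals $\sum_kx_k^{p-2+1/k}=\infty$.

Since $\cosh2x-1\le3x^2$ on $[0,1]$, we have
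$\log Ee^{-2\xi_1^{(k)}}\le-35/36+3V_0<-1/2$, and the same holds for $\xi$.
So $I^{(k)}:=\int_0^\infty e^{-\xi^{(k)}_{t-}}\,d\eta_t$ is singular by
Lemma~\ref{lem-23}. The process $\zeta:=\xi-\xi^{(k)}$ is centred and
independent of $\xi^{(k)}$, with $Ee^{-\zeta_t}\ge1$ and
$Ee^{-2\zeta_t}\le e^{3V_kt}$. Hence
\begin{align*}
E(I-I^{(k)})^2
&=\alpha\int_0^\infty Ee^{-2\xi^{(k)}_t}\,E(e^{-\zeta_t}-1)^2\,dt\\
&\le\alpha\int_0^\infty e^{-t/2}(e^{3V_kt}-1)\,dt\le30\alpha V_k .
\end{align*}

Having chosen $x_1,\dots,x_k$, take a compact null set $F_k$ with
$P(I^{(k)}\in F_k)>1-2^{-k}$. Take $\varepsilon_k>0$ such that its open
$\varepsilon_k$-neighbourhood $O_k$ satisfies $\lambda(O_k)<2^{-k}$. Require
of all later choices that $30\alpha v_i\le2^{-i}\varepsilon_k^2$ for $i>k$.
Each $x_i$ is then subject to only finitely many smallness conditions.
Chebyshev's inequality gives $P(I\notin O_k)\le2^{1-k}$ for all $k$, so $I$
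is singular. It is not constant, since $EI=0<EI^2$.
\end{proof}

\section*{Appendix}

\noindent{\bf Proof of Proposition~\ref{prop-suff}.}
In case (b), almost every path of $\xi$ has derivative equal to the drift at
almost every time. The image of Lebesgue measure under a function whose
derivative exists and is non-zero a.e.\ is absolutely continuous, see
\cite[Theorem~4.2]{dls} or \cite[Lemma~3.8~(a)]{blm}. So $U_\xi$ is
absolutely continuous.

For the other cases, note that the convolution of a Frostman measure with a
probability measure is Frostman. Also, $U_\xi$ dominates $e^{-1}$ times the
convolution of $U_\xi$ with the law of $\xi_1$. So it suffices to find a
convolution factor of the law of $\xi_1$ which dominates a Frostman measure.
In case (a) we take the Gaussian factor. In case (c) we take the compound
Poisson law generated by a Frostman restriction of $\Pi_\xi$.

In case (d), let $\pi_k$ be the $k$th term of the sum, and let
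$\Pi_k\le\Pi_\xi$ be a measure of mass $\pi_k$ on
$\{2^{-k}<|x|\le2^{1-k}\}$. The compound Poisson law generated by $\Pi_k$
dominates $e^{-1}\int(\delta_0+\delta_x)\,\Pi_k(dx)$. The corresponding
summand of $\xi_1$ can therefore be generated so that, with probability
$2\pi_k/e$, it is a fair choice between $0$ and a random point $y_k$ with
$2^{-k}<|y_k|\le2^{1-k}$.

Given $n$, retain only those $k\le n$ which lie in one residue class modulo
$3$, chosen to carry at least a third of $\sum_{k\le n}\pi_k$. Distinct
subsets of the corresponding $y_k$ have sums more than $2^{-n-1}$ apart.
Condition on everything except the outcomes of the retained fair choices. At
most one combination of outcomes places $\xi_1$ in a given interval $J$ of
length $2^{-n-1}$. Taking expectations, we find
\[
P(\xi_1\in J)\le\prod_{k\text{ retained}}(1-\pi_k/e)
\le\exp\Big(-\frac1{3e}\sum_{k\le n}\pi_k\Big)\le Ce^{-cn}.
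\]
So the law of $\xi_1$ is itself Frostman. \hfill$\Box$

\end{document}
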